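\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\ld}{\lambda_1^{\rm div}}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\title{A critical Sobolev problem with weight:\\ existence below the threshold and infinitely many positive solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $q=\frac{2n}{n-2}$, and let $p$ be a continuous positive weight with a minimum of order $k$ inside a bounded domain of $\R^n$. We look for positive solutions of $-\dv(p\nabla u)=u^{q-1}+\lambda u$ with zero boundary values. For $k<2$, $n\ge4$, and for a class of quadratic minima when $n\ge6$, we prove existence on a strictly larger interval of $\lambda$ than the one found by Hadiji and Yazidi. The new interval contains values for which there is no minimizer. For quadratic minima and $n\ge7$, we show that each $\lambda$ slightly below their explicit constant gives infinitely many positive solutions, provided that this constant is below the first eigenvalue. No symmetry is assumed.
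\end{abstract}

\section{Introduction}
This paper concerns the Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{array}{rl}
-\dv(p(x)\nabla u)=u^{q-1}+\lambda u&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge3$, is any bounded domain, $q=\frac{2n}{n-2}$, and solutions are weak solutions in $H^1_0(\Omega)$. The weight $p\in C(\bar\Omega)$ takes its minimum $p_0>0$ at a point $a\in\Omega$, and
\begin{equation}\label{H}
p(x)=p_0+|x-a|^k\big(\beta+\theta(x)\big),\qquad k>0,\quad\beta>0,\quad\lim_{x\to a}\theta(x)=0.
\end{equation}
We write $\lambda_1$ and $\ld$ for the first Dirichlet eigenvalues of $-\Delta$ and $-\dv(p\nabla\,\cdot)$, and $S$ for the best Sobolev constant.

For $p\equiv1$ and $n\ge4$, Brezis and Nirenberg \cite{BN} solved (\ref{P}) for all $\lambda\in\,]0,\lambda_1[$. Their method rests on
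\[
Q_\lambda(u)=\int_\Omega p|\nabla u|^2-\lambda\int_\Omega u^2,\qquad
S_\lambda=\inf_{\M}Q_\lambda,\qquad \M=\{u\in H^1_0(\Omega):\|u\|_q=1\}.
\]
One always has $S_\lambda\le p_0S$, and the method applies when the inequality is strict. This happens exactly for $\lambda>\lambda^*$, where
\begin{equation}\label{lstar}
\lambda^*=\inf_{u\in\M}\frac{\int_\Omega p|\nabla u|^2-p_0S}{\int_\Omega u^2}\in[0,\ld[.
\end{equation}

Hadiji and Yazidi \cite[Theorem 1.1]{HY} applied it to weights satisfying (\ref{H}). For $n\ge4$ they obtained a solution for $\lambda\in\,]0,\ld[$ if $k>2$, and for $\lambda\in\,]\tg,\ld[$ if $k=2$, by proving that in the latter case
\[
\lambda^*\le\tg:=\frac{(n-2)n(n+2)}{4(n-1)}\,\beta .
\]
For $k<2$ and $n\ge3$ their interval is $]\lambda^*,\ld[$, with a lower bound on $\lambda^*$ under a monotonicity condition on $p$. There is no solution for $\lambda\ge\ld$. The role of the exponent $2$ had been seen by Egnell \cite{E}. Later papers treat quasilinear operators and matrix coefficients \cite{MM1,MM2}, minima on the boundary \cite{HM}, and multiplicity coming from the topology of the set of minima \cite{HMPY}. As far as we know, for a weight with a single minimum point in a general domain, the known results do not reach $\lambda\le\lambda^*$ and do not decide whether $\tg$ is optimal when $n\ge5$.

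Our first result enlarges the intervals in assertions 2) and 4) of \cite[Theorem 1.1]{HY}.

\begin{theorem}\label{T1}
Assume (\ref{H}) and $p>p_0$ on $\bar\Omega\setminus\{a\}$.

\noindent 1) If $n\ge6$, $k=2$ and $\theta^+(x)=o(|x-a|^2)$, then $\lambda^*<\tg$.

\noindent 2) Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $n\ge4$ and $0<k<2$, or $n=3$ and $0<k\le1$;
\item[(ii)] $n\ge4$, $k=2$ and $\lambda^*<\tg$ (as is the case in 1)).
\end{itemize}
Then there is $\lambda_*\in\,]0,\lambda^*[$ such that (\ref{P}) has a solution for every $\lambda\in\,]\lambda_*,\ld[$. Moreover, for $\lambda<\ld$, the infimum $S_\lambda$ is achieved if and only if $\lambda\ge\lambda^*$.
\end{theorem}

\begin{remark}\rm
The hypotheses of 1) are sharp. For $n\ge6$, $o(|x-a|^2)$ cannot be replaced by $O(|x-a|^2)$, by Proposition \ref{sharp}. As for the dimension, take $p=p_0+\beta|x-a|^2$ and recall Hardy's inequality with its optimal constant,
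\begin{equation}\label{hardy}
\int_\Omega|x-a|^2|\nabla u|^2\ge\frac{n^2}4\int_\Omega u^2 .
\end{equation}
For $n=4$ it gives $\lambda^*=\tg$ on every domain, as in \cite{HY}. For $n=5$, Proposition \ref{sharp} gives $\lambda^*=\tg$ when $p_0$ is large. On the other hand $\lambda^*<\tg$ when $p_0$ is small, since $\ld\to\frac{25}4\beta<\tg$ as $p_0\to0$. So for this weight $\tg$ is the threshold for minimizers always if $n=4$, sometimes if $n=5$, and never if $n\ge6$.

We do not determine the least $\lambda$ for which (\ref{P}) is solvable, and we add nothing in the case $n=3$, $k>1$.
\end{remark}

For constant $p$, the infimum $S_{\lambda^*}$ is not achieved; for $n=3$ this is a theorem of Druet \cite{D}. The principle that a threshold is attained when it differs from its local value is due to Djadli and Druet \cite{DD} and Hebey and Vaugon \cite{HV}, for smooth data on closed manifolds; see also \cite{Co}. Our weights are only continuous, and we base the argument on the Bianchi--Egnell inequality \cite{BE}. The solutions below $\lambda^*$ are local minima of $Q_\lambda$ on $\M$, at a level above $p_0S$.

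The second part of the paper is about the number of solutions. Positive solutions shaped like a tower of $N$ bubbles were built for linear perturbations of the Yamabe equation, $n\ge7$, by Morabito, Pistoia and Vaira \cite{MPV} under a symmetry assumption, and by Premoselli \cite{Pr} without symmetry. There $N$ is fixed before the small parameter is chosen. We use their ansatz, and for $k=2$ the same scales as \cite{MPV}, but we carry out the reduction uniformly in $N$. All the towers then solve the same equation. For the prescribed scalar curvature equation, Chen and Lin \cite{CL} found radial solutions of unbounded energy under the flatness condition $k<\frac{n-2}2$ that appears below. Reductions that are uniform in the number of bubbles are known for bubbles of comparable size on a circle or a lattice \cite{WY,LWX}.

\begin{theorem}\label{T2}
Assume (\ref{H}).

\noindent 1) Let $n\ge7$, $k=2$, $\theta(x)=o(|x-a|^2)$ and $\tg<\ld$. There is $\eta_0>0$ such that (\ref{P}) has infinitely many solutions for every $\lambda\in\,]\tg-\eta_0,\tg[$.

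\noindent 2) Let $n\ge4$, $0<k<\min(2,\frac{n-2}2)$, and let $I\subset\,]0,p_0\lambda_1[$ be compact. There is $\eta_0>0$ such that, for all $\eta\in\,]0,\eta_0[$ and $\lambda\in I$, problem (\ref{P}) with the weight $p_0+\eta(p-p_0)$ has infinitely many solutions.

In both cases, for every integer $N\ge1$ there is a solution $u_N$ with
\[
\Big|\,p_0^{-\frac{n-2}2}\int_\Omega|\nabla u_N|^2-NS^{n/2}\Big|<\tfrac12S^{n/2}.
\]
\end{theorem}

The condition $\tg<\ld$ just says that the interval of \cite{HY} is not empty. It holds, for instance, for $p=1+|x|^2$ on any domain with $0\in\Omega\subset B(0,1)$; see \cite[Remark 1.1]{HY}.

Section 2 contains notation and a lower bound for concentrating functions. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4.

\section{Preliminary results}
Put $m=\frac{n-2}2$, $q'=\frac{2n}{n+2}$ and $g(s)=(s^+)^{q-1}$. We take $a=0$. Replacing $(p,\lambda,u)$ by $(p/p_0,\lambda/p_0,p_0^{-m/2}u)$, we also take $p_0=1$, except in Proposition \ref{sharp}, and we set $b=p-1\ge0$. Balls $B_r$ are centred at $0$. Fix $R_0,R$ with $B_{2R_0}\subset\Omega\subset B_R$, and $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on $B_{R_0}$.

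Functions in $H=H^1_0(\Omega)$ are extended by zero. Thus $H\subset\dot H^1=\dot H^1(\R^n)$, which has the scalar product $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ and the norm $\|\cdot\|$. We write $v_\e=\e^{-m}v(\cdot/\e)$. Let
\[
U(y)=c_n(1+|y|^2)^{-m},\qquad c_n=(n(n-2))^{m/2},
\]
so that $-\Delta U=g(U)$ and $\|U\|^2=\|U\|_q^q=S^{n/2}$. For $\zeta\in\R^n$ set
\[
U^\zeta=U(\cdot-\zeta),\qquad Z_0^\zeta=-mU^\zeta-y\cdot\nabla U^\zeta,\qquad Z_j^\zeta=-\partial_jU^\zeta\quad(1\le j\le n).
\]
We omit $\zeta$ when it is $0$. Let $D(u)=\|u\|^2-S\|u\|_q^2$. We use two facts from \cite{BE}; for the second see also \cite{Rey}.
\begin{itemize}
\item[(F1)] There is $c>0$ such that $c\,d(u)^2\le D(u)\le d(u)^2$ on $\dot H^1$, where $d(u)=\inf_{\alpha,\e,\xi}\|u-\alpha U_\e(\cdot-\xi)\|$.
\item[(F2)] The kernel of $-\Delta-g'(U^\zeta)$ in $\dot H^1$ is spanned by $Z_0^\zeta,\dots,Z_n^\zeta$. If $\langle w,U^\zeta\rangle=0$, then $\|w\|^2\ge\int g'(U^\zeta)w^2$, with equality only on this kernel.
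\end{itemize}
The upper bound in (F1) is elementary: if $\langle w,U\rangle=0$, H\"older's inequality gives $\|\alpha U+w\|_q\ge\|\alpha U\|_q$.

If $u_j\in\M$ and $D(u_j)\to0$, then by (F1), after changing the sign of $u_j$ if necessary,
\begin{equation}\label{dec}
u_j=\alpha_jV_j+w_j,\qquad V_j=U_{\e_j}(\cdot-\xi_j),\qquad\langle w_j,V_j\rangle=0,\qquad\|w_j\|^2\le CD(u_j),
\end{equation}
with $\alpha_j\to\|U\|_q^{-1}$. Taylor's formula for the $L^q$ norm then gives
\begin{equation}\label{taylor}
D(u_j)=\|w_j\|^2-\int g'(V_j)w_j^2+o(\|w_j\|^2).
\end{equation}
If $|\xi_j|\le\rho/2$, reflection through $\xi_j$ shows that
\begin{equation}\label{sym}
\int_{B_\rho}|x|^s|\nabla V_j|^2\ge c_s\int_{B_{\rho/2}}|x|^s|\nabla U_{\e_j}|^2,
\end{equation}
with $c_2=1$, and $c_s=\frac12$ for the other $s>0$.

When $k=2$ and $n\ge5$ we put
\[
T_0(u,v)=\int_{\R^n}\big(\beta|x|^2\nabla u\cdot\nabla v-\tg\,uv\big),\qquad f=\beta\dv(|y|^2\nabla U)+\tg\,U .
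\]
A quotient of two Beta integrals gives $\beta\int|y|^2|\nabla U|^2=\tg\int U^2$. Hence
\begin{equation}\label{T0}
T_0(U,U)=0,\qquad T_0(u_\e,v_\e)=\e^2T_0(u,v),\qquad T_0(U,v)=-\int fv,\qquad f(0)>0 .
\end{equation}

\begin{lemma}\label{conc}
Assume $b>0$ on $\bar\Omega\setminus\{0\}$. Let $\Lambda=+\infty$ in case (i) of Theorem \ref{T1}, and $\Lambda=\tg$ if $k=2$ and $n\ge4$. For every $\mu<\min(\Lambda,\ld)$ there is $s>0$ such that $Q_\mu(u)\ge S$ for all $u\in\M$ with $\|u\|_2\le s$.
\end{lemma}

\begin{proof}
Otherwise $\mu>0$, and there are $u_j\in\M$ with $s_j=\|u_j\|_2\to0$ and
\begin{equation}\label{contra}
D(u_j)+\int b|\nabla u_j|^2\le\mu s_j^2 .
\end{equation}
We use (\ref{dec}). For each $\rho>0$, both $\nabla u_j$ and $\nabla w_j$ tend to $0$ in $L^2(\R^n\setminus B_\rho)$. So does $\nabla V_j$, and therefore $\e_j\to0$ and $\xi_j\to0$.

Fix $\Gamma\in\,]\mu,\Lambda[$. We claim that, for every small $\rho$ and for $j$ large,
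\begin{equation}\label{Ij}
I_j:=\int_{B_\rho}b|\nabla V_j|^2\ge\Gamma\int_\Omega V_j^2,\qquad\text{and}\qquad \e_j^{n-2}=o(I_j).
\end{equation}
Indeed $\int_\Omega V_j^2\le\int_{B_{2R}}U_{\e_j}^2$, which is of order $\e_j$, $\e_j^2|\log\e_j|$, $\e_j^2$ for $n=3$, $n=4$, $n\ge5$ respectively. In case (i), (\ref{sym}) gives $I_j\ge c\e_j^k$, and $I_j\ge c\e_j|\log\e_j|$ if $(n,k)=(3,1)$. If $k=2$, the quotient $\beta\int_{B_{\rho/2}}|x|^2|\nabla U_\e|^2/\int_{B_{2R}}U_\e^2$ tends to $\tg$ as $\e\to0$; for $n=4$ one compares the coefficients of $\e^2|\log\e|$. With (\ref{sym}) and (\ref{H}) this proves (\ref{Ij}).

By (\ref{dec}) and (\ref{contra}), $I_j\le Cs_j^2$, so $\e_j^m=o(s_j)$. Put $v_j=\alpha_jV_j/s_j$ and $z_j=w_j/s_j$. Then $v_j\to0$ in $L^q$ and $\nabla v_j\to0$ in $L^2$ outside every ball $B_\rho$. Along a subsequence, $z_j\rightharpoonup z$ in $\dot H^1$ and $z_j\to z$ in $L^2(\Omega)$. Since $z_j+(1-\chi)v_j=u_j/s_j-\chi v_j\in H$, we have $z\in H$. Since $\|v_j+z_j\|_{L^2(\Omega)}=1$, the sequence $v_j$ is bounded in $L^2(\Omega)$ and tends weakly to $0$ there. Thus
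\[
\int_\Omega v_j^2\to1-\|z\|_2^2 .
\]

Next, $\langle z_j-z,V_j\rangle\to0$ and $\int g'(V_j)z^2\to0$. By (\ref{taylor}) and (F2),
\[
s_j^{-2}D(u_j)=\|z\|^2+\|z_j-z\|^2-\int g'(V_j)(z_j-z)^2+o(1)\ge\|z\|^2+o(1).
\]
Lower semicontinuity outside $B_\rho$, and the triangle inequality with (\ref{Ij}) inside $B_\rho$, give
\begin{gather*}
\liminf s_j^{-2}\int_{\Omega\setminus B_\rho}b|\nabla u_j|^2\ge\int_{\Omega\setminus B_\rho}b|\nabla z|^2,\\
\liminf\Big(s_j^{-2}\int_{B_\rho}b|\nabla u_j|^2\Big)^{1/2}\ge\big(\Gamma(1-\|z\|_2^2)\big)^{1/2}-C\rho^{k/2}.
\end{gather*}
Insert these three bounds in (\ref{contra}) and let $\rho\to0$. We obtain
\[
\mu\ge\int p|\nabla z|^2+\Gamma(1-\|z\|_2^2)\ge\min(\ld,\Gamma),
\]
a contradiction.
\end{proof}

\section{Existence of solutions}
We minimize $Q_\lambda$ on $\M_s=\{u\in\M:\|u\|_2\ge s\}$, and call the infimum $S_{\lambda,s}$. On this set compactness persists slightly above the level $S$. Lemma \ref{conc} will show that the extra constraint is inactive.

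\begin{lemma}\label{comp}
For each $s>0$ there is $c(s)>0$ such that $S_{\lambda,s}$ is achieved whenever $0<S_{\lambda,s}<(1+c(s))S$.
\end{lemma}

\begin{proof}
A minimizing sequence is bounded, so we may assume $u_j\rightharpoonup u$ and $u_j\to u$ a.e. Then $\|u\|_2\ge s$, and $t=\|u\|_q^q$ lies in $[t_0,1]$ with $t_0=t_0(s)\in\,]0,1[$. Since $u/\|u\|_q\in\M_s$, the Brezis--Lieb lemma \cite{BL} gives
\[
S_{\lambda,s}=Q_\lambda(u)+\lim\int p|\nabla(u_j-u)|^2\ge S_{\lambda,s}\,t^{2/q}+S(1-t)^{2/q}.
\]
The function $(1-t)^{2/q}/(1-t^{2/q})$ exceeds $1$ on $[t_0,1[$ and tends to infinity as $t\to1$. So its infimum there has the form $1+c(s)$ with $c(s)>0$. The hypothesis forces $t=1$, and $u$ is a minimizer.
\end{proof}

Let $e(\e)$ be $\e^3$ if $n=5$, $\e^4|\log\e|$ if $n=6$, and $\e^4$ if $n\ge7$. On a fixed ball centred at $0$, both $\int|x|^4|\nabla U_\e|^2$ and $\int|x|^2U_\e^2$ are of order $e(\e)$.

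\begin{lemma}\label{strict}
If $n\ge6$, $k=2$ and $\theta^+(x)=o(|x|^2)$, then $\lambda^*<\tg$.
\end{lemma}

\begin{proof}
We have $b\le\beta|x|^2+b_1$, where $0\le b_1\le C|x|^4$ and $b_1=o(|x|^4)$ at $0$. Take $u=\chi U_\e+w$, where $w=s\e^2\psi_\e$ is supported in $\bar B_{R_0}$ and $s>0$. By (F1), $D(u)\le C\e^{n-2}+2\|w\|^2$. By (\ref{T0}),
\[
T_0(\chi U_\e,\chi U_\e)=O(\e^{n-2}),\qquad T_0(\chi U_\e,w)=-s\e^4\int f\psi .
\]
Moreover $\int b_1|\nabla(\chi U_\e)|^2=o(e(\e))$ and $\e^{n-2}=o(e(\e))$. Hence
\begin{equation}\label{test}
Q_{\tg}(u)-S\|u\|_q^2\le-2s\e^4\int f\psi+Cs^2\e^4\|\psi\|^2+o(e(\e)).
\end{equation}
If $n\ge7$, fix $\psi\in C_c^\infty(\R^n)$ with $\int f\psi>0$. If $n=6$, then $\tg=\frac{48}5\beta$ and $\dv(|y|^2\nabla|y|^{-4})=-8|y|^{-4}$, so $f(y)\sim\frac85\beta c_6|y|^{-4}$ at infinity. In that case take $\psi=|y|^{-2}$ for $2\le|y|\le R_0/(2\e)$, cut off in the two adjacent dyadic annuli. Then $\int f\psi\ge c|\log\e|$ and $\|\psi\|^2\le C|\log\e|$.

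In both cases the right side of (\ref{test}) is at most $(-cs+Cs^2+o(1))e(\e)$. This is negative if we choose first $s$ and then $\e$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assertion 1) is Lemma \ref{strict}. We prove 2). Since $b\ge c|x|^2$, inequality (\ref{hardy}) gives $\lambda^*>0$.

If $\lambda<\lambda^*$, then $Q_\lambda>Q_{\lambda^*}\ge S=S_\lambda$ on $\M$, so $S_\lambda$ is not achieved. If $\lambda^*<\lambda<\ld$, then $0<S_\lambda<S$. A minimizing sequence satisfies $\lambda\|u_j\|_2^2\ge S-S_\lambda+o(1)$. Hence $S_\lambda=S_{\lambda,s}$ for some $s>0$, and it is achieved by Lemma \ref{comp}.

Now let $\lambda\le\lambda^*$. By hypothesis we can fix $\mu$ with $\lambda^*<\mu<\min(\Lambda,\ld)$. Let $s$ be given by Lemma \ref{conc}. The quotient in (\ref{lstar}) is at least $\mu$ outside $\M_s$, so its minimizing sequences eventually lie in $\M_s$. Hence $S_{\lambda^*,s}=S$, and
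\[
S\le S_{\lambda,s}\le S+|\Omega|^{2/n}(\lambda^*-\lambda).
\]
On the other hand, if $u\in\M$ and $\|u\|_2=s$, then
\[
Q_\lambda(u)=Q_\mu(u)+(\mu-\lambda)s^2\ge S+(\mu-\lambda^*)s^2 .
\]
By Lemma \ref{comp} there is therefore $\lambda_*\in\,]0,\lambda^*[$ such that, for $\lambda_*<\lambda\le\lambda^*$, the infimum $S_{\lambda,s}$ is achieved at some $u$ with $\|u\|_2>s$. This $u$ is a local minimum of $Q_\lambda$ on $\M$, and a global one if $\lambda=\lambda^*$.

In all cases we may replace the minimizer by its absolute value. It then satisfies $-\dv(p\nabla u)-\lambda u=Q_\lambda(u)u^{q-1}$ with $Q_\lambda(u)>0$, and it is positive by the strong maximum principle. A multiple of it solves (\ref{P}).
\end{proof}

We end the section by showing that Lemma \ref{strict} is sharp.

\begin{proposition}\label{sharp}
Let $\iota=0$ if $n=5$ and $\iota=1$ if $n\ge6$. Given $\Omega$ and $\beta$, there is $C_0>0$ with the following property. If $p=p_0+\beta|x|^2+\iota C_0|x|^4$ and $p_0>C_0$, then $\lambda^*=\tg$ and $S_{\lambda^*}$ is not achieved.
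\end{proposition}

\begin{proof}
It is enough to find $C_0$ such that
\begin{equation}\label{lower}
T_0(u,u)\ge-C_0\Big(D(u)+\iota\int|x|^4|\nabla u|^2\Big)\qquad(u\in\M).
\end{equation}
Indeed, this gives $Q_{\tg}(u)-p_0S\ge(p_0-C_0)D(u)>0$ on $\M$, and $\lambda^*\le\tg$ by \cite{HY}.

If (\ref{lower}) fails for every $C_0$, there are $u_j\in\M$ with $T_0(u_j,u_j)<-jE_j$, where $E_j$ is the bracket in (\ref{lower}). Then $E_j\to0$, and (\ref{dec}) applies. Outside $B_R$ we have $\alpha_jV_j=-w_j$. So $\xi_j$ is bounded and $\e_j\to0$, whence $\|u_j\|_2\to0$. As $T_0(u_j,u_j)<0$, we get $\int|x|^2|\nabla u_j|^2\to0$, and so $\xi_j\to0$.

The identity outside $B_R$ now gives $\e_j^{n-2}\le CE_j$. If $n\ge6$, (\ref{sym}) gives $e(\e_j)\le C\int_{B_R}|x|^4|\nabla V_j|^2\le CE_j$. Thus $e(\e_j)\le CE_j$ for all $n\ge5$. Let $T_R$ be the form $T_0$ with the integral restricted to $B_R$. By (\ref{T0}) and Hardy's inequality centred at $\xi_j$,
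\begin{gather*}
T_R(V_j,V_j)=\beta S^{n/2}|\xi_j|^2+O(\e_j^{n-2}),\qquad |T_R(w_j,w_j)|\le C\|w_j\|^2,\\
|T_R(V_j,w_j)|\le C\big(|\xi_j|^2+e(\e_j)^{1/2}\big)\|w_j\| .
\end{gather*}
Since $\|w_j\|\to0$, it follows that $T_0(u_j,u_j)\ge-CE_j$, a contradiction.
\end{proof}

\section{The effect of the weight on the number of solutions}
We prove the two parts of Theorem \ref{T2} together. In both there is a small parameter $\eta>0$:
\begin{itemize}
\item if $k=2$, then $b=\beta|x|^2+o(|x|^4)$ is fixed and $\lambda=\tg-\eta$;
\item if $k<2$, then $b=\eta|x|^k(\beta+\theta)$ and $\lambda\in I$.
\end{itemize}
In both cases $k<m$, and $Q_\lambda$ is coercive on $H$, uniformly as $\eta\to0$. With $r=|x|$ we have $b\le C\tau(r)$, where $\tau(r)=\eta r^k+r^2$. We look for critical points of
\[
E(u)=\frac12\|u\|^2+\frac12T(u,u)-\frac1q\int(u^+)^q,\qquad T(u,v)=\int_\Omega(b\nabla u\cdot\nabla v-\lambda uv).
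\]

\medskip\noindent{\bf The approximate solutions.}
If $k=2$, let $\ell(\e)=\e^4$ and $\rho=\sqrt\eta$. If $k<2$, let $\rho=1$, and let $\ell(\e)=\e^2$ for $n\ge5$ and $\ell(\e)=\e^2|\log\e|$ for $n=4$. Fix $M>1$, to be chosen later. For any $N\ge1$ take parameters
\[
(d_i,\zeta_i)_{1\le i\le N}\in\mathcal K=\big([M^{-1},M]\times\bar B_\rho\big)^N .
\]
Define small numbers $\e_1,\dots,\e_N$ successively by
\begin{equation}\label{scales}
h_i=d_i\,\eta\,\e_i^k,\qquad\text{where}\quad h_1=\ell(\e_1),\quad h_i=(\e_i/\e_{i-1})^m\quad(i\ge2).
\end{equation}
\emph{From now on, constants $C$ and symbols $O,o$ (as $\eta\to0$) may depend on $M$, but they are uniform in $N$, in the indices, in the point of $\mathcal K$ and in $\lambda$.} When we argue along a sequence $\eta\to0$, all these data may vary along it. Since $(\e_i/\e_{i-1})^{m-k}=d_i\eta\e_{i-1}^k$, we have
\[
\e_1=o(1),\qquad\e_{i+1}=o(\e_i),\qquad h_{i+1}=o(h_i),\qquad\e_1^{2m}=o(h_1).
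\]
Set
\[
U_i=(U^{\zeta_i})_{\e_i},\qquad Z_{ij}=(Z_j^{\zeta_i})_{\e_i},\qquad\Sigma=\sum_iU_i,\qquad W=\chi\Sigma,\qquad J=g(\Sigma)-\sum_ig(U_i).
\]
Note that $Z_{i0}=\e_i\partial_{\e_i}U_i$, and $(Z_{i1},\dots,Z_{in})=\nabla_{\zeta_i}U_i$.

Let $t_i(r)=\min(r/\e_i,\e_i/r)^m$. Let $t(r)$ and $t'(r)$ be the largest and the second largest of these $N$ numbers, with $t'=0$ if $N=1$. Then
\begin{gather}
C^{-1}t_i\le r^mU_i\le Ct_i,\qquad|Z_{ij}|+r|\nabla U_i|+r|\nabla Z_{ij}|\le CU_i,\notag\\
t_it_l\le(\e_i/\e_l)^m\min(1,r/\e_i,\e_1/r)^{2m}\qquad(l<i).\label{tt}
\end{gather}
In particular
\begin{equation}\label{tt2}
t_it_l\le h_{\max(i,2)}\quad(l\ne i),\qquad tt'\le C\eta\min(r,\e_1)^k .
\end{equation}
Put
\[
\kappa=\frac12+\frac1n,\qquad\sigma=k\kappa\in\Big]\frac k2,k\Big[,\qquad\nu=q-1-2\kappa,\quad\text{so that}\quad m\nu=1+\frac2n>\frac k2 .
\]
For fixed $r$, the $t_i(r)$ with $\e_i\le r$ decrease at least geometrically as $\e_i$ moves away from $r$, and so do those with $\e_i>r$. Hence
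\begin{equation}\label{J}
\Sigma\le Cr^{-m}t,\qquad 0\le J\le Cr^{-m-2}t^{q-2}t',\qquad t^{q-2}t'\le t^\nu(tt')^\kappa .
\end{equation}

\medskip\noindent{\bf The norms.}
Uniformity in $N$ comes from using a single power of $r$ as a weight across all the scales. Let $\bar r=\min(\max(r,\e_N),\e_1)$ and
\[
\omega(r)=h_1^{1/2}(\bar r/\e_1)^\sigma,\qquad[\phi]_r=\|\nabla\phi\|_{L^2(B_r)}+\big\|\phi/|x|\big\|_{L^2(B_r)} .
\]
For $\phi\in\dot H^1$, a vector field $F\in L^2(\Omega)$ and $G\in L^{q'}(\Omega)$, define
\[
\|\phi\|_*=\sup_{r>0}\frac{[\phi]_r}{\omega(r)},\qquad\|(F,G)\|_{**}=\sup_{r>0}\frac{\|F\|_{L^2(B_r)}+\|G\|_{L^{q'}(B_r)}}{\omega(r)} .
\]
For fixed $\eta$ and $N$ these are equivalent to the usual norms. We have $\|\phi\|_{L^q(B_r)}\le C[\phi]_r$ and $\|\phi\|\le h_1^{1/2}\|\phi\|_*$. By (\ref{scales}), for every $i$,
\begin{equation}\label{om}
\omega(r)\le Ch_i^{1/2}\max(1,r/\e_i)^{k/2}.
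\end{equation}
Suppose that $\varphi>0$ varies by a bounded factor on dyadic intervals, and that $\alpha'\ge2\alpha\ge0$. The Cauchy--Schwarz inequality on dyadic annuli gives
\begin{equation}\label{rule}
\int_{\alpha<r<\alpha'}r^{-m-1}\varphi(r)\Big(|\nabla\phi|+\frac{|\phi|}r\Big)dx\le C\|\phi\|_*\int_\alpha^{\alpha'}\varphi\,\omega\,\frac{dr}r .
\end{equation}
Finally let $\Theta=h_1^{-1/2}\int_0^R\tau t_1\,\frac{dr}r$. The integral is $O(\e_1^2)$ if $k=2$, and $O(h_1+\e_1^m+\e_1^2|\log\e_1|)$ if $k<2$. It is also at least $c\,\tau(\e_1)$. So
\begin{equation}\label{Theta}
\Theta=O(1)\ \text{ if }k=2,\qquad\Theta=o(1)\ \text{ if }k<2,\qquad\tau(r)\le C\Theta\,\omega(r)\ \text{ for }r\le\e_1 .
\end{equation}

\medskip\noindent{\bf The linear problem.}
Fix a nonzero $\chi_0\ge0$ in $C_c^\infty(\{1<|y|<2\})$, and let $Y_{ij}=\e_i^{-2}\chi_0(x/\e_i)Z_{ij}$. The functions $Z_0^\zeta,\dots,Z_n^\zeta$ are real analytic and linearly independent. So the Gram matrix $\big(\int\chi_0Z_j^\zeta Z_l^\zeta\big)_{j,l}$ is positive definite, uniformly for $|\zeta|\le1$. Put
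\[
H^\perp=\Big\{\phi\in H:\int Y_{ij}\phi=0\text{ for all }i,j\Big\},\qquad\cL(\phi,v)=\langle\phi,v\rangle+T(\phi,v)-\int g'(W)\phi v .
\]

\begin{lemma}\label{lin}
For $\eta$ small and every $(F,G)$, there are unique $\phi\in H^\perp$ and $c_{ij}\in\R$ such that
\begin{equation}\label{lineq}
\cL(\phi,v)=\int(F\cdot\nabla v+Gv)+\sum_{i,j}c_{ij}\int Y_{ij}v\qquad\text{for all }v\in H.
\end{equation}
They satisfy $\|\phi\|_*+\max_{i,j}|c_{ij}|/\omega(\e_i)\le C\|(F,G)\|_{**}$.
\end{lemma}

\begin{proof}
The system is Fredholm of index zero, so it suffices to prove the estimate. Test (\ref{lineq}) with $Z_{il}$ multiplied by a cut-off that equals $1$ for $\e_i\le r\le2\e_i$ and is supported in $\e_i/2<r<3\e_i$. Since $g'(W)\le Cr^{-2}$, we get
\[
|c_{ij}|\le C\omega(\e_i)\big(\|\phi\|_*+\|(F,G)\|_{**}\big).
\]
It remains to exclude a sequence $\eta\to0$ with $\|\phi\|_*=1$ and $\|(F,G)\|_{**}\to0$. We first show that along such a sequence
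\begin{equation}\label{van}
\sup_{s>0}\frac{\|\phi\|_{L^2(B_s)}}{s\,\omega(s)}\to0,\qquad\max_{i,j}\frac{|c_{ij}|}{\omega(\e_i)}\to0 .
\end{equation}
Take any sequence of radii $s$; we pass to subsequences freely.

Suppose that $s$ stays away from $0$. The functions $h_1^{-1/2}\phi$ are bounded in $H$. Their weak limit solves $-\dv(p\nabla\psi)=\lambda\psi$ in $\Omega\setminus\{0\}$, with the limiting $p$ and $\lambda$. A point has zero capacity, so the equation holds in $\Omega$, and $\psi=0$ by coercivity. Rellich's theorem gives $\|\phi\|_2=o(h_1^{1/2})$, as required.

Suppose that $s\to0$. Either $\min_i|\log(\e_i/s)|\to\infty$, or $s$ is comparable to some $\e_i$, and then we may take $s=\e_i$ and $\zeta_i\to\zeta$. The functions $\tilde\phi=s^m\phi(s\,\cdot)/\omega(s)$ satisfy $[\tilde\phi]_L\le L^\sigma$ for $L\ge1$. They converge weakly in $H^1_{\rm loc}(\R^n)$ and strongly in $L^2_{\rm loc}(\R^n)$ to some $\psi$. According to the case,
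\[
-\Delta\psi=0\qquad\text{or}\qquad-\Delta\psi=g'(U^\zeta)\psi+\sum_jc_j\chi_0Z_j^\zeta,\quad c_j=\lim\frac{c_{ij}}{\omega(\e_i)} .
\]
This holds in $\R^n\setminus\{0\}$, hence in $\R^n$. Interior estimates give $\psi=O(|y|^{\sigma-m})$ at infinity, and $\sigma<m$. So $\psi=0$ in the first case. In the second case, $\psi$ is the Newtonian potential of the right side. As $g'(U^\zeta)=O(|y|^{-4})$, iteration gives $\psi=O(|y|^{2-n})$ and $\psi\in\dot H^1$. Testing with the $Z_l^\zeta$ gives $c_j=0$. Then (F2) and the conditions $\int\chi_0Z_j^\zeta\psi=0$ give $\psi=0$. This proves (\ref{van}).

Now let $\chi_s$ be a standard cut-off, equal to $1$ on $B_s$ and supported in $B_{2s}$. Take $v=\chi_s^2\phi$ in (\ref{lineq}):
\[
\int p|\nabla(\chi_s\phi)|^2=\int\big(p|\nabla\chi_s|^2+\lambda\chi_s^2+g'(W)\chi_s^2\big)\phi^2+\int(F\cdot\nabla v+Gv)+\sum c_{ij}\int Y_{ij}v .
\]
Every term on the right is $o(\omega(s)^2)$, uniformly in $s$. For the terms with $\nabla\chi_s$ and $\lambda$ this follows from (\ref{van}) and $\Omega\subset B_R$. For those with $F$ and $G$ it follows from $\|v\|\le C\omega(s)$. By (\ref{van}) and (\ref{J}), the remaining two are bounded by
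\[
o(1)\int_0^{2s}t^{q-2}\omega^2\,\frac{dr}r+o(1)\sum_{\e_i\le2s}\omega(\e_i)^2=o(\omega(s)^2).
\]
Here we used that $\omega$ is a positive power of $r$ on $[\e_N,\e_1]$, while $t^{q-2}$ equals $(r/\e_N)^2$ below this interval and $(\e_1/r)^2$ above it. By Hardy's inequality, $[\phi]_s\le C\|\chi_s\phi\|=o(\omega(s))$. This contradicts $\|\phi\|_*=1$.
\end{proof}

\noindent{\bf The nonlinear problem.}
Let $\cN(\phi)=g(W+\phi)-g(W)-g'(W)\phi$. Then
\begin{equation}\label{Eprime}
E'(W+\phi)v=T(W,v)-\int\chi Jv+\int G_0v+\cL(\phi,v)-\int\cN(\phi)v .
\end{equation}
Here $G_0=(\chi-\chi^{q-1})g(\Sigma)-2\nabla\chi\cdot\nabla\Sigma-\Sigma\Delta\chi$ vanishes on $B_{R_0}$ and is $O(\e_1^m)$.

\begin{lemma}\label{nonlin}
For $\eta$ small there is $\phi\in H^\perp$, depending continuously on the point of $\mathcal K$, such that
\begin{equation}\label{red}
E'(W+\phi)v=\sum_{i,j}c_{ij}\int Y_{ij}v\qquad\text{for all }v\in H,
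\end{equation}
with $\|\phi\|_*\le C\Theta+o(1)$ and $|c_{ij}|\le C\omega(\e_i)$.
\end{lemma}

\begin{proof}
We have $|b\nabla W|+rW\le Cr^{-m-1}\tau t$. Summing over dyadic annuli and using (\ref{Theta}), we get $\|(b\nabla W,-\lambda W)\|_{**}\le C\Theta$. By (\ref{tt2}) and (\ref{J}),
\[
\|J\|_{L^{q'}(B_r)}\le C\big(\eta\min(r,\e_1)^k\big)^\kappa\le Ch_1^{1/n}\omega(r).
\]
Since $\e_1^m=o(h_1^{1/2})$, it follows that
\begin{equation}\label{small}
\|(0,G_0-\chi J)\|_{**}=o(1).
\end{equation}

If $q\le3$, then $|\cN(\phi_1)-\cN(\phi_2)|\le C(|\phi_1|+|\phi_2|)^{q-2}|\phi_1-\phi_2|$. If $q>3$, that is $m<2$, one must add $Cr^{m-2}(|\phi_1|+|\phi_2|)|\phi_1-\phi_2|$ on the right, because $W^{q-3}\le Cr^{m-2}$. Writing $r^{m-2}|vw|=(|vw|/r^2)^{1-m/2}|vw|^{m/2}$ and using H\"older's inequality, we get in all cases
\begin{equation}\label{N}
\|\cN(\phi_1)-\cN(\phi_2)\|_{L^{q'}(B_r)}\le C\big([\phi_1]_r+[\phi_2]_r\big)^{\min(1,q-2)}[\phi_1-\phi_2]_r
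\end{equation}
for $\|\phi_1\|,\|\phi_2\|\le1$. On a ball $\|\phi\|_*\le C_1$ we have $[\phi]_r\le C_1h_1^{1/2}$. So on this ball $\cN$ has Lipschitz constant $o(1)$ from $\|\cdot\|_*$ to $\|\cdot\|_{**}$.

Lemma \ref{lin} and the contraction principle now give $\phi$ and the bounds. If $C_1$ is large, then $\|\phi\|_*\le C_1/2$. For fixed $\eta$ and $N$, the contraction and the weight $\omega$ depend continuously on the parameters, and therefore so does the fixed point.
\end{proof}

For this $\phi$ define
\[
\cR_{ij}=\frac{E'(W+\phi)(\chi Z_{ij})}{\eta\,\e_i^k},\qquad\cR_i'=(\cR_{i1},\dots,\cR_{in}),\qquad\Phi(\zeta)=\int|y|^k|\nabla U^\zeta|^2dy .
\]
Theorem \ref{T2} rests on the following expansion, whose proof is given last.

\begin{lemma}\label{exp}
We have $\cR_{i0}=A_i-B_id_i+o(1)$, where $A_i$ and $B_i$ lie between two positive constants that do not depend on $M$, $\eta$, $N$, $i$, $\lambda$ or the point of $\mathcal K$. Moreover
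\[
\cR_i'=\beta S^{n/2}\,\frac{\zeta_i}\eta+O(1)\quad\text{if }k=2,\qquad\cR_i'=\frac\beta2\nabla\Phi(\zeta_i)+o(1)\quad\text{if }k<2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
The function $\Phi$ is radial, and $\Delta\Phi=k(k+n-2)\int|y|^{k-2}|\nabla U^\zeta|^2>0$. Hence $\zeta\cdot\nabla\Phi(\zeta)$ is a positive constant on $|\zeta|=1$. Choose $M$ large and then $\eta_0$ small. By Lemma \ref{exp}, for $\eta<\eta_0$ and for all $N$ and $i$,
\[
\cR_{i0}>0\ \text{ if }d_i=M^{-1},\qquad\cR_{i0}<0\ \text{ if }d_i=M,\qquad\zeta_i\cdot\cR_i'>0\ \text{ if }|\zeta_i|=\rho .
\]
So the continuous field $X=(-\cR_{i0},\cR_i')_i$ points strictly outwards on each face of the convex set $\mathcal K$. Let $\Pi$ be the projection on $\mathcal K$. By Brouwer's theorem $z\mapsto\Pi(z-X(z))$ has a fixed point, and this point is a zero of $X$.

At this point, (\ref{red}) gives $\sum_{l,s}c_{ls}\int Y_{ls}Z_{ij}=0$ for all $i,j$. The diagonal blocks of this system are the Gram matrices above. The entries with $l\ne i$ are $O(t_i(\e_l))$, and $\sum_{l\ne i}t_i(\e_l)=o(1)$. Hence all the $c_{ls}$ vanish, and $u_N=W+\phi$ is a critical point of $E$.

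Write $u_N=\Sigma+\phi'$, so that $\|\phi'\|_*\le C$ and $\|\phi'\|=o(1)$. For $l<i$ we have $0\le\langle U_i,U_l\rangle=\int g(U_i)U_l\le C(\e_i/\e_l)^m$. By (\ref{om}) and (\ref{rule}), $|\langle U_i,\phi'\rangle|\le\int g(U_i)|\phi'|\le Ch_i^{1/2}$. Summing, we obtain $\|u_N\|^2=NS^{n/2}+o(1)$, uniformly in $N$. Thus the $u_N$ are nonzero and pairwise distinct. Testing the equation with $u_N^-$ gives $u_N\ge0$ by coercivity, and $u_N>0$ by the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exp}]
Let $Z=\chi Z_{ij}$. We estimate the terms of (\ref{Eprime}) with $v=Z$, using $\|\phi\|_*\le C$. First, $\int G_0Z=O(\e_1^m\e_i^m)=o(h_i)$.

\medskip\noindent{\bf 1. The term $T(W,Z)$.}
We have $|T(\chi U_l,Z)|\le C\int_0^R\tau t_it_l\frac{dr}r$. By (\ref{tt}), the sum over $l>i$ is $O(h_{i+1})$, and the sum over $l<i$ is at most $Ch_i\int_0^R\tau\min(1,\e_1/r)^{2m}\frac{dr}r$. Hence
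\[
T(W,Z)=T(\chi U_i,Z)+o(h_i).
\]
Let $K=\int U^2$ if $n\ge5$, and $K=16\pi^2$ if $n=4$.

Suppose $k=2$. Replacing $b$ by $\beta|x|^2$, $\chi$ by $1$ and $\Omega$ by $\R^n$ changes $T(\chi U_i,Z)$ by $o(\e_i^4)$, because $2m>4$. This is $o(h_i)$, since $\e_i^4\le\e_1^2\e_i^2\le Ch_i$. By (\ref{T0}),
\[
\int\big(\beta|x|^2|\nabla U_i|^2-\lambda U_i^2\big)=\e_i^2\big(\eta K+\beta S^{n/2}|\zeta_i|^2\big).
\]
Differentiating in $\e_i$ and $\zeta_i$, we find
\begin{equation}\label{self2}
\frac{T(W,Z)}{\eta\e_i^2}=o(1)+\begin{cases}K+\beta S^{n/2}|\zeta_i|^2/\eta,&j=0,\\ \beta S^{n/2}(\zeta_i)_j/\eta,&j\ge1.\end{cases}
\end{equation}

Suppose $k<2$. Rescaling gives $\int\chi U_iZ=(K\delta_{j0}+o(1))\ell(\e_i)$. Here $\ell(\e_1)=h_1$, while $\ell(\e_i)=o(h_i)$ for $i\ge2$, because $\ell(\e_i)\e_i^{-k}=o(\ell(\e_1)\e_1^{-k})$. Dominated convergence in the term containing $b$ then gives
\begin{equation}\label{selfk}
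\frac{T(W,Z)}{\eta\e_i^k}=o(1)+\begin{cases}\frac{k\beta}2\Phi(\zeta_i)-\lambda Kd_1\delta_{i1},&j=0,\\[2pt] \frac\beta2\partial_j\Phi(\zeta_i),&j\ge1.\end{cases}
\end{equation}

\medskip\noindent{\bf 2. The term $\int\chi JZ$.}
Where $t_i<t$ we have $tt_i\le h_i$, so by (\ref{J})
\[
J|Z|\le Cr^{-n}h_i\,t^{q-3}t'\le Cr^{-n}h_i\,t^\nu(tt')^{1/n}.
\]
By (\ref{tt2}) this set contributes $O(h_ih_1^{1/n})$. Where $t_i=t$ we have $J|Z|\le Cr^{-n}h_{\max(i,2)}t_i^{q-2}$. For $i=1$ this contributes $O(h_2)=o(h_1)$. For $i\ge2$ it gives an integrable majorant after the substitution $x=\e_iy$ and division by $h_i$. Locally uniformly in $y\ne0$,
\[
\e_i^m\sum_{l\ne i}U_l(\e_iy)=h_i\big(U(\zeta_{i-1})+o(1)\big),\qquad
\e_i^{m+2}J(\e_iy)=h_i\big(g'(U^{\zeta_i}(y))U(\zeta_{i-1})+o(1)\big).
\]
Differentiating $\int g((U^\zeta)_\e)=\e^m\int g(U)$ shows that $\int g'(U^\zeta)Z_j^\zeta=\delta_{j0}\,m\int g(U)$. Therefore
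\begin{equation}\label{inter}
\int\chi JZ=o(h_i)+\begin{cases}0,&i=1,\\ \delta_{j0}\,h_i\,m\,U(\zeta_{i-1})\int g(U),&i\ge2.\end{cases}
\end{equation}

\medskip\noindent{\bf 3. The estimate $\cL(\phi,Z)=T(\phi,Z)+o(h_i)$.}
The difference is $\int(-\Delta Z-g'(W)Z)\phi$. The part outside $B_{R_0}$ is $O(\e_i^mh_1^{1/2})=o(h_i)$. In $B_{R_0}$ the integrand is bounded by $CP|\phi|$, where $P=(g'(\Sigma)-g'(U_i))U_i$. Let $r_l=\sqrt{\e_l\e_{l-1}}$ for $2\le l\le N$, $r_1=\infty$ and $r_{N+1}=0$. We apply (\ref{rule}) and (\ref{om}) in four regions. The first is absent if $i=N$, and the last two are absent if $i=1$.
\begin{itemize}
\item For $r\le r_{i+1}$ we use $P\le Cr^{-m-2}t_i$. The contribution is $O((h_{i+1}h_i)^{1/2})$.
\item For $r_{i+1}\le r\le r_i$ we have $t=t_i$, so $P\le Cr^{-m-2}t^{q-2}t'\le Cr^{-m-2}t_i^\nu h_i^\kappa$. As $m\nu>k/2$, the contribution is $O(h_i^{1+1/n})$.
\item For $r_i\le r\le\e_{i-1}$ we have $P\le Cr^{-m-2}(r/\e_{i-1})^2t_i$. We must integrate $h_i^{1/2}(r/\e_{i-1})^2(\e_i/r)^{m-k/2}$ against $dr/r$. This is a power of $r$ whose values at the endpoints are $h_i^{1+\frac{4-k}{4m}}$ and $h_i^{1+\frac{m-k}{2m}}$. The interval has logarithmic length $O(|\log h_i|)$.
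\item For $r\ge\e_{i-1}$ we use $P\le Cr^{-m-2}t_i$ and $\omega\le h_1^{1/2}$. The contribution is $O(h_ih_1^{1/2})$.
\end{itemize}
All four contributions are $o(h_i)$.

\medskip
It remains to study
\[
X_{ij}=T(\phi,Z)-\int\cN(\phi)Z .
\]
If $q\le3$, then $|\cN(\phi)|\le CW^{q-3}\phi^2$ wherever $W>0$, and $W\ge\chi U_i$. Thus
\begin{equation}\label{NZ}
|\cN(\phi)Z|\le CU_i^{q-2}\phi^2\qquad(q\le3).
\end{equation}
If $q>3$ we use instead $\|\cN(\phi)\|_{L^{q'}(B_r)}\le C[\phi]_r^2$, from (\ref{N}).

\medskip\noindent{\bf 4. For $i\ge2$, $X_{ij}=o(h_i)$.}
Fix $\delta\in\,]0,1[$; then $\e_i<\delta\e_1$ for small $\eta$. On $\{r\ge\delta\e_1\}$, the $L^q$ norm of $Z$ and the $L^2$ norm of $\nabla Z$ are at most $C\delta^{-m}h_i$. Since $\|\phi\|+\|\cN(\phi)\|_{q'}=o(1)$, this region contributes $o(h_i)$.

Now consider a dyadic annulus of radius $r\le\delta\e_1$. There $\tau\le C\omega$ by (\ref{Theta}), so $T(\phi,Z)$ contributes at most $Ct_i\omega^2$. The nonlinear term contributes at most $Ct_i^{\min(1,q-2)}\omega^2$. As $\min(1,q-2)\ge k/m$, the sum over these annuli is bounded by
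\[
C\int_0^{\delta\e_1}t_i^{k/m}\omega^2\,\frac{dr}r\le C\omega(\e_i)^2+Ch_1\Big(\frac{\e_i}{\e_1}\Big)^k\int_{\e_i}^{\delta\e_1}\Big(\frac r{\e_1}\Big)^{2\sigma-k}\frac{dr}r\le C\delta^{2\sigma-k}h_i .
\]
The constant does not depend on $\delta$, and $2\sigma>k$. Letting $\delta\to0$ proves the claim.

\medskip\noindent{\bf 5. The terms $X_{1j}$.}
By (\ref{rule}), (\ref{N}) and (\ref{NZ}), $|X_{1j}|\le Ch_1(\Theta\|\phi\|_*+\|\phi\|_*^2)$. This is $o(h_1)$ if $k<2$, and $O(h_1)$ if $k=2$. For $k=2$ we still need the limit of $X_{10}/h_1$. Recall that in this case $n\ge7$, $h_1=\e_1^4$ and $\zeta_1\to0$.

The functions $\tilde\phi=\e_1^{m-2}\phi(\e_1\cdot)$ are bounded in $\dot H^1$. Let $\psi$ be a weak limit. Rescale (\ref{red}), divide by $\e_1^2$, and take test functions supported away from $0$. By (\ref{Eprime}), (\ref{small}) and (\ref{N}),
\[
-\Delta\psi-g'(U)\psi=f+\sum_jc_j\chi_0Z_j,\qquad\int\chi_0Z_j\psi=0\quad(0\le j\le n).
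\]
As before, the equation holds in all of $\R^n$, and $f\in L^{q'}$ since $n\ge7$. By (\ref{T0}) and symmetry, $f$ is orthogonal in $L^2$ to $U$ and to all the $Z_j$. Testing with the $Z_l$ gives $c_j=0$. By (F2), $\psi$ is then uniquely determined; in particular it does not depend on $M$, $N$ or the parameters. Testing with $U$ gives $(2-q)\langle\psi,U\rangle=0$. Since $f\ne0$, (F2) yields
\begin{equation}\label{pos}
\int f\psi=\|\psi\|^2-\int g'(U)\psi^2>0 .
\end{equation}

Because $|y|^2\nabla Z_0\in L^2$ and $Z_0\in L^{q'}$, we have $h_1^{-1}T(\phi,Z)\to T_0(\psi,Z_0)$. After rescaling, the integrand of $h_1^{-1}\int\cN(\phi)Z$ converges a.e., along a subsequence, to $\frac12g''(U)Z_0\psi^2$. By (\ref{NZ}) it is dominated by $CU^{q-2}\tilde\phi^2$, which converges in $L^1$. Hence
\[
X_{10}/h_1\to T_0(\psi,Z_0)-\frac12\int g''(U)Z_0\psi^2 .
\]
To evaluate this limit, start from $\langle\psi,v\rangle-\int g'(U)\psi v=-T_0(U,v)$. Take $v=\psi_\e$ and $v=\psi_{1/\e}$, rescale with (\ref{T0}), and subtract. This gives
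\[
\int\big(g'(U_\e)-g'(U)\big)\psi\,\psi_\e=T_0\big(\e^{-2}U_\e-\e^2U_{1/\e},\psi\big).
\]
Dividing by $\e-1$ and letting $\e\to1$, we get $\int g''(U)Z_0\psi^2=T_0(2Z_0-4U,\psi)$. Therefore
\begin{equation}\label{first}
X_{10}/h_1\to2T_0(U,\psi)=-2\int f\psi .
\end{equation}

\medskip\noindent{\bf 6. Conclusion.}
Combine (\ref{self2}), (\ref{selfk}), (\ref{inter}), (\ref{first}) and Steps 3--5, and recall that $h_i=d_i\eta\e_i^k$. We obtain the stated formulas for $\cR_i'$, and the one for $\cR_{i0}$ with
\[
\begin{array}{lll}
A_i=K+\beta S^{n/2}|\zeta_i|^2/\eta,&\quad B_1=2\int f\psi&\quad\text{if }k=2,\\[4pt]
A_i=\frac{k\beta}2\Phi(\zeta_i),&\quad B_1=\lambda K&\quad\text{if }k<2,
\end{array}
\]
and $B_i=m\,U(\zeta_{i-1})\int g(U)$ for $i\ge2$. The bounds on $A_i$ and $B_i$ follow from $|\zeta_i|\le\rho$, from (\ref{pos}), and from the compactness of $I$.
\end{proof}

\end{document}
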